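\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\def\AA{\mathbb A}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}\def\HH{\mathbb H}
\def\cO{\mathcal O}\def\cI{\mathcal I}\def\cT{\mathcal T}\def\cN{\mathcal N}
\def\cL{\mathcal L}\def\cG{\mathcal G}\def\cK{\mathcal K}\def\cV{\mathcal V}
\def\ta{\tilde\alpha}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}

\title[Exponential sums and higher rational singularities]{Exponential sums of ideals with higher rational singularities at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
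Nguyen showed that the exponential sums modulo $p^m$ of an ideal with $r$ generators decay with an exponent larger than $r$ exactly when the ideal defines a complete intersection of codimension $r$ with rational singularities. He conjectured that $k$-rational singularities give an exponent larger than $r+k$. We prove that they give the exponent $r+\max\{k/2,(2k-r+1)/3\}$. This holds at every prime, with constants that are uniform for large primes, and the gain $k/2$ does not depend on the codimension. The main tool is a sharp lower bound for the discrepancies of $k$-rational complete intersections. For cones over complete intersections of quadrics we obtain the full conjectured exponent at every prime.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\cI=(f_1,\dots,f_r)\subset\ZZ[x_1,\dots,x_n]$, let $X$ be the scheme it defines, and put $N_m=\#X(\ZZ/p^m\ZZ)$. If $X$ is smooth of relative dimension $n-r$ over $\ZZ_p$, then $N_m=p^{n-r}N_{m-1}$ for $m\ge2$. In general the defect is the exponential sum of $\cI$ introduced by Nguyen \cite{Ng1}:
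\[
E^{(r)}_{\cI}(p,m)=p^{-m(n+r)}\sum_{\substack{x,y \bmod p^m\\ y\not\equiv0\bmod p}}
\exp\Big(\frac{2\pi i\sum_jy_jf_j(x)}{p^m}\Big)=p^{-mn}\big(N_m-p^{n-r}N_{m-1}\big).
\]
The $p$-adic density of $X$ is $1+\sum_{m\geq1}p^{mr}E^{(r)}_\cI(p,m)$ when this series converges. So in a bound of the form $O(p^{-m\sigma})$, what matters for counting is the excess $\sigma-r$.

Two results of \cite{Ng1} concern this exponent.
\begin{itemize}
\item By \cite[Theorem A and Corollary 1.3]{Ng1}, the excess can be taken positive for all $p$-adic fields if and only if $X_\CC$ is a complete intersection of codimension $r$ with rational singularities. This gives no lower bound for the excess. According to \cite[Conjecture 7.2]{Ng1}, it should exceed $k$ when the singularities are $k$-rational.
\item For $r$ polynomials of degree $d$ whose leading forms have a Birch singular locus of dimension $s$, \cite[Theorem C]{Ng1} allows every $\sigma<\frac{n-s}{2(d-1)}$. The value predicted by \cite[Conjecture 3.20]{Ng1} is $\frac{n-s}{d}$.
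\end{itemize}

For one polynomial with non-rational singularities, the optimal uniform bound is due to Cluckers, Musta\c t\u a and Nguyen \cite{CMN}. Cluckers, Koll\'ar and Musta\c t\u a \cite{CKM} bounded the exponent below by the log canonical threshold of $(f)+J_f^2$, where $J_f$ is the Jacobian ideal. Nguyen \cite{Ng2} refined this at large primes using the minors of the Hessian matrix. He also estimated the sums of ideals uniformly in terms of the poles of their zeta functions. Nguyen and Yasuda \cite{NY} treat weighted homogeneous polynomials with isolated singularities.

A bound that loses a fixed proportion of the whole exponent $r+k$ says nothing about the excess once $r$ is large compared with $k$. Our aim is a bound in which the term $r$ suffers no loss, and which also holds at the primes of bad reduction.

\subsection{Results and ideas}
Let $K$ be a number field, let $f_1,\dots,f_r\in\cO_K[x_1,\dots,x_n]$ be non-constant, and assume $X_\CC\neq\emptyset$. For a local field $L$ over $\cO_K$ with residue field $\FF_q$ and a subscheme $Z\subset\AA^n_{\cO_K}$, the sum $E^{(r)}_{L,Z,\cI}(m)$ is recalled in Section~\ref{fields}.

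We use the symbol $\ll$ in the following strong sense. The estimate holds for \emph{every} $L$ of characteristic zero, with a constant independent of $m$ and $Z$. Moreover there is an integer $M$ such that one constant works for all $L$ of residue characteristic at least $M$, including those of positive characteristic.

\begin{thmA}
Suppose that $X_\CC$ is a complete intersection of codimension $r$ with $k$-rational singularities. Then for all $Z$ and all $m\ge2$:
\begin{itemize}
\item[(i)] $\big|E^{(r)}_{L,Z,\cI}(m)\big|\ll m^{n}\,q^{-mr-k(\lfloor m/2\rfloor+1)}$;
\item[(ii)] $\big|E^{(r)}_{L,Z,\cI}(m)\big|\ll m^{n+r-1}\,q^{-m-(r+k-1)\lceil 2m/3\rceil}$.
\end{itemize}
In particular $\big|E^{(r)}_{L,Z,\cI}(m)\big|\ll m^{n+r-1}q^{-m\sigma(r,k)}$, where
\[
\sigma(r,k)=r+\max\Big\{\frac k2,\ \frac{2k-r+1}{3}\Big\}.
\]
\end{thmA}

Part (i) is the main point, because its excess depends only on $X$ and not on the embedding. Every local complete intersection is covered by complete intersections in affine spaces. Hence the invariant $\kappa$ of \cite[Conjecture 7.2]{Ng1} is at least $k/2$ for every $k$-rational local complete intersection.

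The theorem can be restated in terms of the minimal exponent $\ta(X)$ of \cite{CDMO}.

\begin{cor}\label{poles}
Suppose that $X_\CC$ is a singular complete intersection of codimension $r$ with rational singularities, and put
\[
\sigma=\max\Big\{\frac{\ta(X)+r}{2}-\frac14,\ \frac{2\ta(X)}{3}+\frac19\Big\}.
\]
For every $L$ of characteristic zero and every $\varepsilon>0$ we have $E^{(r)}_{L,Z,\cI}(m)=O(q^{-m(\sigma-\varepsilon)})$. The function $(1-q^{-s-r})\int_{\cO_L^n}q^{-s\ord\cI(x)}\,dx$ is holomorphic for $\Re(s)>-\sigma$.
\end{cor}

The proof of Theorem A has an analytic part and a geometric part. The analytic part reduces the sum to the points where the gradients of the $f_i$ satisfy a relation of the following kind.

\begin{defn}\label{rel}
Let $R$ be a $\CC[x_1,\dots,x_n]$-algebra which is a discrete valuation ring with uniformizer $t$, and let $\gamma\geq2$ be an integer. A \emph{relation of order $\gamma$ over $R$} consists of a vector $y\in R^r\setminus tR^r$, polynomials $h_1,\dots,h_l\in\CC[x_1,\dots,x_n]$ (possibly $l=0$) and elements $\eta_1,\dots,\eta_l\in tR$ such that
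\[
\eta_jh_j\in t^\gamma R\ \text{ for all } j,\qquad \sum_iy_i\nabla f_i-\sum_j\eta_j\nabla h_j\in t^{\gamma-1}R^n .
\]
\end{defn}

The geometric part shows that such a relation forces a large discrepancy.

\begin{thmB}
Let $X\subset\AA^n_\CC$ be a complete intersection of codimension $r$, defined by $f_1,\dots,f_r$, with $k$-rational singularities. Let $F$ be a prime divisor on a resolution $Y\to X$. If there is a relation of order $\gamma$ over $\cO_{Y,F}$, then $\ord_F(K_{Y/X})\ge k\gamma$.
\end{thmB}

This is sharp for all $k$ and $\gamma$. Indeed, the cone $x_1^\gamma+\dots+x_n^\gamma=0$ with $n=(k+1)\gamma+1$ is $k$-rational, and the blow-up of its vertex has discrepancy $k\gamma$.

For quadratic equations we reach the conjectured exponent by a different argument, a comparison with a positive integral over $\CC$.

\begin{thmC}
Suppose that $f_1,\dots,f_r$ have degree $2$ and that their quadratic parts define a complete intersection $X_0$ of codimension $r$. Then for all $m\geq1$,
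\[
\big|E^{(r)}_{L,\AA^n,\cI}(m)\big|\ll m^{r}q^{-m\ta(X_0)}.
\]
\end{thmC}

One always has $\ta(X_0)\geq\frac{n-s}2$ by \cite[Proposition 3.19]{Ng1}. If $X_0$ is $k$-rational, then $\ta(X_0)>r+k$.

\subsection{Some applications}
Fix weights $w\in\ZZ_{\geq1}^n$ and take $K=\mathbb Q$. For each integer $d$ that occurs as the $w$-degree of some $f_j$, consider the leading $w$-homogeneous parts of the $f_j$ of $w$-degree $d$. Let $s_d$ be the dimension of the locus in $\CC^n$ where their gradients are linearly dependent, and put
\[
\rho=\min_d\frac{n-s_d}{d}.
\]

\begin{cor}\label{birch}
\begin{itemize}
\item[(a)] Suppose $\rho>r+k$ for an integer $k\geq0$, and let $\sigma<\sigma(r,k)$. Then $|E^{(r)}_\cI(p,m)|\le c_p\,p^{-m\sigma}$ for all primes $p$ and all $m\geq1$, with $c_p=1$ for large $p$.
\item[(b)] If $\rho>r+1$, the singular series of $f_1,\dots,f_r$ converges absolutely.
\end{itemize}
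\end{cor}

For $r$ polynomials of degree $d$, part (a) reaches the exponent $r+k/2$ when $n-s>(r+k)d$. The bound of \cite[Theorem C]{Ng1} needs $n-s\geq(2r+k)(d-1)$, and the conjecture needs $n-s\geq(r+k/2)d$. So for fixed $k$ our condition is asymptotic to the conjectured one as $r\to\infty$. For $d=3$ and $n-s$ large compared with $r$, the bound of \cite{Ng1} remains the better one. Part (b) was deduced in \cite{Ng1}, for $w=(1,\dots,1)$, from Conjecture 3.20 of that paper.

\section{Preliminaries}

\subsection{Local fields and exponential sums}\label{fields}
A local field over $\cO_K$ is a non-Archimedean local field $L$ with a ring homomorphism $\cO_K\to L$. We write $\cO_L$ for its ring of integers, $\varpi$ for a uniformizer and $\ord$ for its valuation. Haar measures are normalized by $\vol(\cO_L)=1$. Let $\psi$ be an additive character that is trivial on $\varpi^m\cO_L$ but not on $\varpi^{m-1}\cO_L$. For measurable $\Omega\subset\cO_L^n$ put
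\begin{equation}\label{def}
\begin{aligned}
E(\Omega)&=\int_{\cO_L^r\setminus\varpi\cO_L^r}\int_\Omega\psi\Big(\sum_iy_if_i(x)\Big)dx\,dy\\
&=\vol\{x\in\Omega:\ord\cI(x)\ge m\}-q^{-r}\vol\{x\in\Omega:\ord\cI(x)\ge m-1\}.
\end{aligned}
\end{equation}
The second line is orthogonality of characters. By definition $E^{(r)}_{L,Z,\cI}(m)=E(\Omega_Z)$, where $\Omega_Z$ is the set of points whose reduction lies in $Z(\FF_q)$.

\subsection{Minimal exponent and higher rational singularities}
A \emph{strong log resolution} of a complex variety $X$ is a proper morphism $\mu:Y\to X$ with $Y$ smooth, which is an isomorphism over the smooth locus and for which $E=\mu^{-1}(\Sing X)_{\rm red}$ is a simple normal crossing divisor. Following Friedman and Laza, $X$ is \emph{$k$-rational} if the natural map $\Omega^j_X\to R\mu_*\Omega_Y^j(\log E)$ is an isomorphism for all $j\le k$. This does not depend on $\mu$, and it implies rational singularities; see \cite[\S2.5]{CDM}.

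For a non-constant polynomial $g$ with Bernstein--Sato polynomial $b_g$, the minimal exponent $\ta(g)$ is minus the largest root of $b_g(s)/(s+1)$, or $\infty$ if there is no root. Put
\[
g_i=f_i+\sum_{j\neq i}y_jf_j\qquad(1\le i\le r),
\]
a polynomial on $\AA^{n+r-1}$. We use the following facts.
\begin{itemize}
\item[(M1)] If $X$ is a complete intersection of codimension $r$, then $\ta(X)=\min_i\ta(g_i)$ \cite[Theorem 1.1]{CDMO}.
\item[(M2)] The minimal exponent at a point is unchanged by smooth pull-back. It does not increase on restriction to a smooth hypersurface that contains no component of $X$ (\cite[Theorem E]{MP}, \cite[Theorem 1.2]{CDMO}).
\item[(M3)] Local minimal exponents add for a sum of functions in disjoint sets of variables \cite{Sa}.
\item[(M4)] A local complete intersection $X$ of codimension $r$ is a variety with $k$-rational singularities if and only if $\ta(X)>r+k$. In that case $\Sing X$ has codimension at least $2k+2$ in $X$ \cite[Theorem 1.1, Corollary 1.3 and \S2.3]{CDM}.
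\end{itemize}

\begin{lem}\label{ci}
If $\ta(g_i)>r+k$ for all $i$, then $X_\CC$ is a complete intersection of codimension $r$ with $k$-rational singularities.
\end{lem}
\begin{proof}
Suppose that $X_\CC$ has a component of codimension $c<r$. Along it the Jacobian matrix has rank at most $c$. Consider the pairs $(x,[y])\in\AA^n\times\mathbb P^{r-1}$ with $x$ on this component and $\sum_j y_j\nabla f_j(x)=0$. They form a set of codimension at most $2c$, and they are singular points of the hypersurfaces $g_i=0$. These hypersurfaces are $(r-1)$-rational, so this contradicts (M4). Hence $X_\CC$ has codimension $r$, and (M1) and (M4) apply.
\end{proof}

\subsection{Valuations and volumes}
Let $\cV$ consist of the trivial valuation and the valuations $v=b\ord_F$, where $b$ is a positive integer and $F$ is a prime divisor on a smooth birational model $Y\to\AA_\CC^n$. The log discrepancy is $A(v)=b(1+\ord_FK_{Y/\AA^n})$, and it is $0$ for the trivial valuation. It is at least the codimension of the centre of $v$.

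We extend $v$ to $\CC(x_1,\dots,x_n,t)$ by $v(\sum_i a_it^i)=\min_i(v(a_i)+i)$ and write $R_v$ for the valuation ring of the extension. It has uniformizer $t$. It is the local ring of a prime divisor over $\AA^{n+1}$ with log discrepancy $A(v)+1$.

The next lemma is the usual computation of Igusa and Denef on a log resolution; see \cite{De,VZ}.

\begin{lem}\label{vol}
Let $\mathfrak a_1,\dots,\mathfrak a_l$ be non-zero ideals of $\cO_K[x_1,\dots,x_n]$. There are integers $c_L\geq0$, equal to $0$ for large residue characteristic, with the following property. Say that $v\in\cV$ \emph{approximates} $x\in\cO_L^n$ if $|v(\mathfrak a_j)-\ord\mathfrak a_j(x)|\le c_L$ for all $j$. Let $S\subset\cO_L^n$ be measurable and $\beta\geq0$. If $A(v)\geq\beta$ for every $v$ that approximates a point of $S$, then
\[
\vol(S)\ll(1+\beta)^nq^{-\beta},
\]
with a constant independent of $S$ and $\beta$.
\end{lem}
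\begin{proof}
Take a log resolution $\pi:Y\to\AA^n_K$ of $\prod_j\mathfrak a_j$. Write $\mathfrak a_j\cO_Y=\cO_Y(-\sum_iN_{ij}E_i)$ and $K_{Y/\AA^n}=\sum_i(\nu_i-1)E_i$. If $E_I=\bigcap_{i\in I}E_i$ is non-empty and $b\in\ZZ_{\geq0}^I$, the monomial valuation $v_b$ with weights $b$ along a geometric component of $E_I$ lies in $\cV$. It satisfies $A(v_b)=\sum_i b_i\nu_i$ and $v_b(\mathfrak a_j)=\sum_i b_iN_{ij}$.

Cover the compact set $\pi^{-1}(\cO_L^n)$ by finitely many small polydiscs. On each of them, the divisors $E_i$ ($i\in I$) through its centre are coordinate hyperplanes $z_i=0$. The order of $\mathfrak a_j$ is $\sum_iN_{ij}\ord z_i$ and that of the Jacobian is $\sum_i(\nu_i-1)\ord z_i$, up to additive constants. Let $c_L$ bound these constants. The image of the set $\{\ord z_i=b_i\text{ for }i\in I\}$ then has volume $O(q^{-A(v_b)})$, and $v_b$ approximates all its points. At most $(1+a)^n$ vectors $b$ have $A(v_b)=a$. Summing over the integers $a\geq\beta$ gives the bound for a fixed $L$.

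For large residue characteristic the resolution has good reduction. We may then take the residue discs as polydiscs, and the additive constants vanish. There are $O(q^{n-|I|})$ discs with a given $I$, and in each the above image has volume at most $q^{-(n-|I|)-A(v_b)}$. So the constant is independent of $L$.
\end{proof}

\section{Discrepancies of higher rational singularities}

\subsection{A vanishing lemma}
For a simple normal crossing divisor $E$ on a smooth variety $Y$, we write $\Omega^a_{Y,E}=\Omega_Y^a(\log E)(-E)$.

\begin{lem}\label{van}
Let $Y$ be smooth of pure dimension $d$, and let $\mu:Y\to X$ be a proper morphism to an affine variety. Let $\Sigma\subset X$ be closed. Assume that $E=\mu^{-1}(\Sigma)_{\rm red}$ is a simple normal crossing divisor and that $Y\setminus E\to X\setminus\Sigma$ is a closed immersion. If $\cL$ is a globally generated line bundle on $Y$, then $H^b(Y,\Omega^a_{Y,E}\otimes\cL)=0$ for $a+b>d$.
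\end{lem}
\begin{proof}
For $\cL=\cO_Y$ this is Steenbrink's vanishing theorem \cite[Theorem 2]{St} for $Y\to\mu(Y)$. In general we use induction on $d$, the case $d=0$ being clear. Let $S$ be the divisor of a general section of $\cL$. By Bertini's theorem $S$ is smooth and $S+E$ has simple normal crossings. So $(S,E|_S)$ satisfies the hypotheses in dimension $d-1$. Put $\mathcal F=\Omega^a_Y(\log(E+S))(-E)$. The residue and restriction sequences are
\[
0\to\Omega^a_{Y,E}\to\mathcal F\to\Omega^{a-1}_{S,E|_S}\to0,\qquad
0\to\mathcal F\to\Omega^a_{Y,E}\otimes\cL\to\Omega^a_{S,E|_S}\otimes\cL\to0 .
\]
The first gives $H^b(Y,\mathcal F)=0$ for $a+b>d$. The second and the induction hypothesis give the claim.
\end{proof}

\subsection{Proof of Theorem B}
If $k=0$, the claim follows from $\mu_*\omega_Y=\omega_X$. So let $k\geq1$. Put $d=n-r$ and $R=\cO_{Y,F}$, and fix a relation $(y,h_j,\eta_j)$ of order $\gamma$ over $R$. It gives $\sum_i y_i\nabla f_i\equiv0\bmod t$. Hence the centre $W$ of $F$ lies in $\Sing X$.

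\medskip\noindent\textbf{Step 1:} \emph{A lattice of vector fields.}
Replace $\AA^n$ by an affine open set $V_0$ that meets $W$, and $X$ by $X\cap V_0$. We choose $V_0$ so that $X$ is irreducible and there are \'etale coordinates $z_1,\dots,z_n$ on $V_0$ with $I_W=(z_1,\dots,z_c)$.

Embed $X$ in $V=V_0\times\AA^l$ by the graph of $(h_1,\dots,h_l)$. It is then cut out by the $r+l$ functions $f_i$ and $z_{n+j}-h_j$. Let $J$ be their Jacobian matrix, and let $y'=(y,\eta)$, a row vector over $R$. With $\partial_i=\partial/\partial z_i$, the relation says that
\begin{equation}\label{yJ}
y'J(\partial_i)\in t^{\gamma-1}R\quad(i\le n),\qquad y'J(\partial_{n+j})=\eta_j\in tR .
\end{equation}

Define ideals $\mathfrak b_i=I_W$ for $i\le c$, $\mathfrak b_i=(1)$ for $c<i\le n$, and $\mathfrak b_{n+j}=(h_j)+I_W^\gamma$. Each is trivial outside $W$, and $z_i|_X\in\mathfrak b_i\cO_X$. Since $W\subset\Sing X$, we may assume that $\mu:Y\to X$ is a strong log resolution on which $F$ appears and $\mathfrak b_i\cO_Y=\cO_Y(-D_i)$ for all $i$. The divisors $D_i$ are supported on $E$, and each $\cO_Y(-D_i)$ is globally generated. Put
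\[
\Theta=T_Y(-\log E),\qquad \cT=\bigoplus_i\cO_Y(-D_i)\,\partial_i\ \subset\ \mu^*T_V,\qquad \cN=\cO_Y^{r+l}.
\]
Logarithmic vector fields preserve the ideal $\cO_Y(-D_i)$, which contains $\mu^*z_i$. So the differential $\iota:\Theta\to\mu^*T_V$ takes values in $\cT$. The map $J:\mu^*T_V\to\cN$ satisfies $J\iota=0$.

We claim that at the generic point of $F$,
\begin{equation}\label{small}
y'J(\cT)\subset t^\gamma R .
\end{equation}
For the summands with $i\le c$ this follows from \eqref{yJ} and $\ord_FD_i\geq1$. For those with $i>n$ it follows from $\eta_jh_j\in t^\gamma R$ and $I_W^\gamma R\subset t^\gamma R$. The projection $\Theta\to\bigoplus_{c<i\le n}R\,\partial_i$ is onto, by generic smoothness of $F\to W$ and Nakayama's lemma. So $\cT$ is generated by $\iota(\Theta)$ and the summands already treated. As $J\iota=0$, this proves \eqref{small}.

\medskip\noindent\textbf{Step 2:} \emph{Two homotopic maps of Koszul complexes.}
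View a map of vector bundles $\mathcal A\to\mathcal B$ as a complex in degrees $-1$ and $0$. Its $k$-th symmetric power is the Koszul complex
\[
S^k[\mathcal A\to\mathcal B]=\big[\Lambda^k\mathcal A\to\Lambda^{k-1}\mathcal A\otimes\mathcal B\to\dots\to S^k\mathcal B\big]
\]
in degrees $-k,\dots,0$. In characteristic zero it is a natural direct summand of the $k$-th tensor power. Hence $S^k$ sends homotopic maps to homotopic maps. Put
\[
P=\omega_Y\otimes S^k[\Theta\to\cT],\qquad Q=\omega_Y\otimes S^k[\mu^*T_V\to\cN].
\]
Since $J\iota=0$, the pairs $(\iota,0)$ and $(0,-J)$ are maps of complexes from $[\Theta\to\cT]$ to $[\mu^*T_V\to\cN]$. The inclusion $\cT\subset\mu^*T_V$ is a homotopy between them. The induced maps $\phi,\phi':P\to Q$ therefore agree on hypercohomology.

\medskip\noindent\textbf{Step 3:} \emph{The map $\phi$ is onto on $\HH^0$.}
We have $\omega_Y\otimes\Lambda^i\Theta=\Omega^{d-i}_{Y,E}$, and $\phi$ vanishes outside degree $-k$. So it factors as
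\[
P\longrightarrow\Omega^{d-k}_{Y,E}[k]\longrightarrow Q .
\]
The kernel of the first arrow has the term $\Omega_{Y,E}^{d-i}\otimes S^{k-i}\cT$ in degree $-i$, for $0\le i<k$. The bundle $S^{k-i}\cT$ is a sum of globally generated line bundles. So this term has no $H^{i+1}$, by Lemma~\ref{van}. Thus the kernel has $\HH^1=0$, and the first arrow is onto on $\HH^0$.

For the second arrow, let $N$ be the normal bundle of $X$ in $V$. Consider the Koszul complex
\[
\cK=\big[S^kN^\vee\to S^{k-1}N^\vee\otimes\Omega^1_V|_X\to\dots\to\Omega_V^k|_X\big]
\]
in degrees $-k,\dots,0$. It has $\mathcal H^0=\Omega^k_X$, and on the smooth locus it has no other cohomology. The variety $X$ is Cohen--Macaulay, and $\Sing X$ has codimension at least $k$ by (M4). By the acyclicity lemma of Peskine and Szpiro \cite{PS}, $\cK\to\Omega_X^k$ is a quasi-isomorphism. Since $X$ is $k$-rational, so is
\[
\cK\longrightarrow R\mu_*\Omega^k_Y(\log E).
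\]
This map is adjoint to the map $\mu^*\cK\to\Omega_Y^k(\log E)$ given by the transpose of $\Lambda^k\iota$. Apply $R\mathcal Hom(-,\omega_X)$ and Grothendieck duality. Using $R\mu_*\omega_Y=\omega_X$, we find that the map
\[
R\mu_*\Omega_{Y,E}^{d-k}\longrightarrow\omega_X\otimes\cK^\vee=R\mu_*Q[-k]
\]
induced by $\Lambda^k\iota$ is an isomorphism. So the second arrow is bijective on $\HH^0$. (This computation of the dual of $\Omega^k_X$ is that of \cite[Theorem 1.5]{CDM}.)

\medskip\noindent\textbf{Step 4:} \emph{Conclusion.}
The terms of $Q$ are sums of copies of $\omega_Y$, so they have no higher cohomology. Hence $\HH^0(Q)$ is the cokernel of $H^0(Q^{-1})\to H^0(Q^0)$.

Let $\cG\subset Q^0=\omega_Y\otimes S^k\cN$ be the image of $\omega_Y\otimes S^k\cT$ under $S^kJ$. The map $\phi'$ vanishes outside degree $0$ and factors through the sheaf $\cG$. By Steps 2 and 3, the map $H^0(\cG)\to\HH^0(Q)$ is onto.

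Let $\omega$ be a generator of $\omega_X$, and put $a=\ord_F(\mu^*\omega)=\ord_F(K_{Y/X})$. Choose $i$ such that $y_i$ is a unit, and let $e_i$ be the corresponding basis vector of $\cN$. We can write
\[
\mu^*\omega\otimes e_i^k=u+u',
\]
with $u\in H^0(\cG)$ and $u'$ in the image of $H^0(Q^{-1})$. Apply the linear form $S^ky'$ to this identity at the generic point of $F$.
\begin{itemize}
\item The left-hand side has order $a$.
\item Since $H^0(\omega_Y)=\cO(X)\,\omega$, the section $u'$ is an $\cO(X)$-linear combination of terms $\mu^*\omega\otimes J(\partial_j)e_{i_1}\cdots e_{i_{k-1}}$. By \eqref{yJ} its image has order at least $a+1$.
\item By \eqref{small}, the image of $u$ has order at least $k\gamma$.
\end{itemize}
The first two facts show that the image of $u$ has order exactly $a$. So $a\geq k\gamma$. \qed

\subsection{Valuations of the ambient space}
A solution modulo $\varpi^m$ need not lift to a point of $X$. We therefore need a version of Theorem B on $\AA^n$.

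\begin{prop}\label{amb}
Let $X$ be as in Theorem B, let $v\in\cV$, and let $N$ and $\gamma$ be integers with $v(\cI)\geq N\geq\gamma\geq2$. If there is a relation of order $\gamma$ over $R_v$, then
\[
A(v)\geq rN+k\gamma .
\]
\end{prop}
\begin{proof}
Define $X'\subset\AA^n_x\times\AA^1_t\times\AA^r_u$ by the equations $f_i(x)=t^Nu_i$. Over $t\neq0$ it is a graph over $\AA^n\times\mathbb G_m$. Its intersection with $t=0$ is $X\times\AA^r$, which has dimension $n$. So $X'$ is an irreducible complete intersection of dimension $n+1$, birational to $\AA^{n+1}$. By (M2) we have $\ta(X')\geq\ta(X)$, so $X'$ is $k$-rational by (M4).

Since $u_i=f_i/t^N$ lies in $R_v$, the prime divisor $F$ with local ring $R_v$ has a centre on $X'$. The partial derivatives of $f_i-t^Nu_i$ with respect to $t$ and $u$ lie in $t^{N-1}R_v\subset t^{\gamma-1}R_v$. So the given relation is also a relation of order $\gamma$ for the equations of $X'$.

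By adjunction, $\omega_{X'}$ is generated by $t^{-rN}dx_1\wedge\dots\wedge dx_n\wedge dt$. The order of this form along $F$ is $A(v)-rN$. Theorem B for $X'$ says that it is at least $k\gamma$.
\end{proof}

\section{Bounds of exponential sums}

\subsection{Proof of Theorem A(i)}
The first step is the stationary phase argument used for one polynomial in \cite{CKM}.

Let $J$ now denote the Jacobian matrix of $f_1,\dots,f_r$, and let $\mathfrak j_l$ be the ideal of its $l\times l$ minors, with $\mathfrak j_0=(1)$. Since $X$ is reduced of codimension $r$, we have $\mathfrak j_r\neq0$. For $x\in\cO_L^n$, let $e(x)$ be the supremum of the integers $e$ such that $yJ(x)\equiv0\bmod\varpi^e$ for some $y\in\cO_L^r\setminus\varpi\cO_L^r$. Define $e(v)$ in the same way over $R_v$. By the theory of elementary divisors,
\[
e(v)=v(\mathfrak j_r)-v(\mathfrak j_{r-1}),
\]
and the same formula holds for $e(x)$ when it is finite.

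Let $B=x+\varpi^{\lceil m/2\rceil}\cO_L^n$. On $B$ the $f_i$ are affine linear modulo $\varpi^m$. So the inner integral in \eqref{def} over $B$ vanishes unless $yJ(x)\equiv0\bmod\varpi^{\lfloor m/2\rfloor}$. The condition $e(x)\geq\lfloor m/2\rfloor$ depends only on $B$. If $\Omega$ is a union of such balls, we may therefore discard the balls where this condition fails. Then \eqref{def} gives
\begin{equation}\label{hensel}
\begin{gathered}
|E(\Omega)|\le\vol(S_m)+q^{-r}\vol(S_{m-1}),\\
S_N=\{x\in\Omega:\ \ord\cI(x)\geq N,\ e(x)\geq\lfloor m/2\rfloor\}.
\end{gathered}
\end{equation}
Take $\Omega=\Omega_Z$ and $\gamma=\lfloor m/2\rfloor+1$. It is enough to prove
\begin{equation}\label{goal}
\vol(S_N)\ll m^nq^{-rN-k\gamma}\qquad\text{for }N\in\{m-1,m\}.
\end{equation}
We apply Lemma~\ref{vol} to the ideals $\cI$, $\mathfrak j_r$ and $\mathfrak j_{r-1}$. Let $v$ approximate a point of $S_N$.

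Suppose first that $c_L=0$. Then $v(\cI)\geq N$ and $e(v)\geq\gamma-1$. So there is a relation of order $\gamma$ over $R_v$, with $l=0$.
\begin{itemize}
\item If $N\geq2$, then $N\geq\gamma$, and Proposition~\ref{amb} gives $A(v)\geq rN+k\gamma$.
\item If $N=1$, then $m=\gamma=2$ and the centre of $v$ lies in $\Sing X$. So $A(v)\geq r+2k+2$ by (M4).
\end{itemize}
In both cases \eqref{goal} follows.

If $c_L>0$, the constant may depend on $L$, so we may assume that $m$ is large. Proposition~\ref{amb} then applies with $N-c_L$ and $\gamma-2c_L$ in place of $N$ and $\gamma$. This changes only the constant. \qed

\subsection{Proof of Theorem A(ii)}
Split the set $\cO_L^r\setminus\varpi\cO_L^r$ according to the first index $i$ for which $y_i$ is a unit, and factor out $y_i$. This gives
\[
E^{(r)}_{L,Z,\cI}(m)=\sum_{i=1}^rE^{(1)}_{L,Z_i,(g_i)}(m),\qquad Z_i=Z\times\{y_1=\dots=y_{i-1}=0\}\subset\AA^{n+r-1}.
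\]
By (M1) and (M4), each hypersurface $g_i=0$ is $(r+k-1)$-rational. So we may assume $r=1$. Write $f=f_1$, and let $H$ be its Hessian matrix.

As in \cite{Ng2}, we use balls on which $f$ is quadratic. Put $j=\lceil m/3\rceil$ and $B=x+\varpi^j\cO_L^n$. Then
\[
f(x+\varpi^jz)\equiv f(x)+\varpi^j\nabla f(x)\cdot z+\varpi^{2j}Q(z)\pmod{\varpi^m},
\]
where $Q$ is an integral quadratic form with $2Q(z)=z^TH(x)z$.

Suppose that $E(B)\ne0$, so that $\int_B\psi(uf)\neq0$ for some unit $u$. Let
\[
\Lambda=\{z\in\cO_L^n:\ \varpi^{2j}H(x)z\equiv0\bmod\varpi^m\}.
\]
For $z\in\Lambda$, translation by $2z$ multiplies the integrand by the constant $\psi(2u\varpi^j\nabla f(x)\cdot z)$. This constant must be $1$. The annihilator of $\Lambda$ is $\varpi^{2j}H(x)\cO_L^n+\varpi^m\cO_L^n$, so
\begin{equation}\label{hess}
2\nabla f(x)\in\varpi^jH(x)\cO_L^n+\varpi^{m-j}\cO_L^n .
\end{equation}
Every point of $B$ can serve as its centre, so \eqref{hess} holds on all of $B$.

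Let $\Omega$ be the union of the balls $B\subset\Omega_Z$ with $E(B)\neq0$. Then $E(\Omega_Z)=E(\Omega)$, and \eqref{hensel} applies to $\Omega$. It remains to prove \eqref{goal} for this $\Omega$, with $r=1$ and $\gamma=\lceil2m/3\rceil$.

We apply Lemma~\ref{vol} to the principal ideals generated by $f$ and by each non-zero minor of the matrix $(H\,|\,\nabla f)$. Over a discrete valuation ring $R$ with uniformizer $t$, let $\delta\geq0$ be the least integer with
\[
t^\delta\nabla f\in t^jHR^n+t^{m-j}R^n .
\]
Then $\delta$ is the difference of the colengths of the lattices spanned by the columns of
\[
(t^jH\,|\,t^{m-j}I)\qquad\text{and}\qquad(t^jH\,|\,t^{m-j}I\,|\,\nabla f).
\]
Each colength is the least order of a maximal minor. Up to sign, each maximal minor is a power of $t$ times a minor of $(H\,|\,\nabla f)$, possibly the empty one. Hence $\delta$ changes by at most $2c_L$ on passing from a point to a valuation that approximates it. On $\Omega$ we have $\delta\le\ord2$, by \eqref{hess}.

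Let $v$ approximate a point of $S_N$, and suppose first that $c_L=\ord2=0$. Then there are $\eta_1,\dots,\eta_n\in t^jR_v$ such that, with $h_i=\partial f/\partial x_i$,
\[
\nabla f-\sum_i\eta_i\nabla h_i\in t^{m-j}R_v^n,\qquad v(\eta_ih_i)\geq j+\lfloor m/2\rfloor .
\]
For all $m\geq2$ we have $m-j\geq\gamma-1$ and $j+\lfloor m/2\rfloor\geq\gamma$. So this is a relation of order $\gamma$. If $N\geq2$, then $N\geq\gamma$, and Proposition~\ref{amb} gives $A(v)\geq N+k\gamma$. The case $N=1$ is treated as in part (i).

For the remaining fields $L$, the same inequalities hold up to additive constants that depend only on $L$. For large $m$ we decrease $N$ and $\gamma$ by such constants and conclude in the same way. \qed

\subsection{Proof of Theorem C}
Let $F_1,\dots,F_r$ be the quadratic parts of $f_1,\dots,f_r$. Let $H(y)$ be the Hessian matrix of $\sum_i y_iF_i$, and let $\mathfrak d_l$ be the ideal of its $l\times l$ minors, with $\mathfrak d_0=(1)$. Differencing once and using elementary divisors, we get
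\[
\Big|\int_{\cO_L^n}\psi\Big(\sum_iy_if_i\Big)dx\Big|^2\le\vol\{z\in\cO_L^n:H(y)z\equiv0\bmod\varpi^m\}=q^{-\Delta(y)},
\]
where $\Delta(y)=\max_{0\le l\le n}\big(lm-\ord\mathfrak d_l(y)\big)$. This quantity is unchanged when $y$ is multiplied by a unit. So it suffices to bound $\int_{\cO_L^{r-1}}q^{-\Delta(y)/2}dy$ in each chart $y_i=1$.

Fix such a chart and put $\alpha=\ta(X_0)$. For a valuation $v\in\cV$ over $\AA^{r-1}$, put $\Delta(v)=\max_l(lm-v(\mathfrak d_l))$. We claim that
\begin{equation}\label{quad}
A(v)+\tfrac12\Delta(v)\geq m\alpha .
\end{equation}
Assume this. Lemma~\ref{vol}, applied to the non-zero $\mathfrak d_l$, gives $\vol\{y:\Delta(y)=a\}\ll m^{r-1}q^{-m\alpha+a/2}$. The theorem follows by multiplying by $q^{-a/2}$ and summing over $0\le a\le nm$.

To prove \eqref{quad}, let $g=\frac12x^TH(y)x$ on $\CC^n\times\CC^{r-1}$. By (M1) we have $\ta(g)\geq\alpha$. Put $\varphi=e^{-|x|^2-|y|^2}$. A complex symmetric matrix can be diagonalized by a unitary congruence, and $\int_\CC e^{i\Re(cz^2)-|z|^2}=\pi(1+|c|^2)^{-1/2}$. Therefore
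\[
I(\lambda):=\int e^{i\Re(\lambda g)}\varphi=\pi^n\int_{\CC^{r-1}}\det\Big(1+\tfrac14|\lambda|^2H(y)\overline{H(y)}\Big)^{-1/2}e^{-|y|^2}dy .
\]
So $I$ is a positive non-increasing function of $|\lambda|$.

Averaging over the argument of $\lambda$ gives $I(\lambda)=\int J_0(|\lambda g|)\,\varphi$, where $J_0$ is the Bessel function. For small $\Re(\sigma)>0$, Fubini's theorem and the Mellin transform of $J_0$ give
\begin{equation}\label{mellin}
\int_0^\infty I(\lambda)\lambda^{2\sigma-1}d\lambda=2^{2\sigma-1}\frac{\Gamma(\sigma)}{\Gamma(1-\sigma)}\,\zeta(-\sigma),\qquad\zeta(s)=\int|g|^{2s}\varphi .
\end{equation}
Apply Bernstein's functional equation $N$ times in the holomorphic variables and integrate by parts. This gives
\[
b_g(s)\,b_g(s+1)\cdots b_g(s+N-1)\,\zeta(s)=\int g^N|g|^{2s}\varphi_N(s),
\]
where $\varphi_N(s)$ is a Schwartz function that depends polynomially on $s$. The right-hand side is holomorphic for $\Re(s)>-N/2$. The polynomial $b_g(s)/(s+1)$ has no zero with $\Re(s)>-\alpha$. Hence $\zeta(s)/\Gamma(s+1)$ is holomorphic for $\Re(s)>-\alpha$.

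Thus \eqref{mellin} extends holomorphically to the strip $0<\Re(\sigma)<\alpha$. Since $I>0$, Landau's theorem on Mellin transforms of positive functions shows that the integral converges on this strip. Since $I$ is non-increasing, we get $I(\lambda)=O(\lambda^{-2\sigma})$ for every $\sigma<\alpha$.

Now let $v=b\ord_F$. Let $z$ be a local equation of $F$ near a general point of $F$, and let $\varepsilon>0$ be small. The image of the region $|z|\le\varepsilon^b$ is a bounded subset of $\CC^{r-1}$, with volume at least a constant times $\varepsilon^{2A(v)}$. On it the $l\times l$ minors of $H(y)$ are $O(\varepsilon^{v(\mathfrak d_l)})$. For the trivial valuation we use the unit ball instead.

By the Cauchy--Binet formula, the determinant in $I(\varepsilon^{-m})$ is $O(\varepsilon^{-2\Delta(v)})$ on this set. So $I(\varepsilon^{-m})$ is at least a positive constant times $\varepsilon^{2A(v)+\Delta(v)}$. Letting $\varepsilon\to0$ and then $\sigma\to\alpha$ proves \eqref{quad}. \qed

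\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{poles}]
Write $\ta(X)=r+k+\beta$, with an integer $k\geq0$ and $0<\beta\le1$. Theorem A gives decay with every exponent below $\sigma(r,k)$.

Choose integers $a\geq2$ and $b\geq1$ with $b/a>1-\beta$. In new variables $z_j$ and $u_{ij}$, put
\[
f_i'=f_i+\sum_{j=1}^bz_j^au_{ij}.
\]
In each chart $y_i=1$, the functions $\sum_ly_lu_{lj}$ are part of a coordinate system. Also $\ta(z^au)=1/a$. By (M1), (M3) and Lemma~\ref{ci}, the $f_i'$ define a $(k+1)$-rational complete intersection.

Integration over $u$ and $z$ shows that the exponential sum of the $f'_i$ equals $q^{-b\lceil m/a\rceil}E^{(r)}_{L,Z,\cI}(m)$. Apply Theorem A to it and let $b/a$ tend to $1-\beta$. We obtain every exponent below $\sigma(r,k+1)-1+\beta$.

The larger of the two values found is at least each of
\[
r+\frac k2+\max\Big\{0,\beta-\frac12\Big\}\qquad\text{and}\qquad\frac{2(r+k)+1}3+\max\Big\{0,\beta-\frac13\Big\}.
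\]
These are at least $\frac{\ta(X)+r}2-\frac14$ and $\frac{2\ta(X)}3+\frac19$ respectively. This proves the first assertion.

By \eqref{def}, the function in the second assertion differs by an entire function from $(1-q^s)\sum_{m\geq2}E^{(r)}_{L,\AA^n,\cI}(m)q^{-ms}$; see \cite[Lemma 3.11]{Ng1}. This series converges for $\Re(s)>-\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{birch}]
We first show that $\ta(g_i)\geq\rho$, following \cite[Proposition 3.19]{Ng1}. Let $y\in\CC^r\setminus\{0\}$ and $f_y=\sum_jy_jf_j$. Since $\rho>0$, the leading parts of the $f_j$ of each $w$-degree are linearly independent. So the $w$-degree $d$ of $f_y$ is that of some $f_j$, and the critical locus of its leading part has dimension at most $s_d$.

If this leading part contains a linear term $x_j$, then $x_j$ occurs in no other monomial of $f_y$. In that case $\ta(f_y)=\infty$.

Otherwise substitute $x_j=x_{j1}\cdots x_{jw_j}$. We get a polynomial of degree $d\geq2$ whose leading form has a critical locus of codimension at least $n-s_d$ \cite[Lemma 6.1]{Ng1}. Its minimal exponent is at least $(n-s_d)/d$ by \cite[Proposition 2.4]{CN}. The substitution is smooth and surjective on the open set where $x_{jl}\neq0$ for all $l\geq2$. So $\ta(f_y)\geq\rho$ by (M2).

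Restricting $g_i$ to the fibres where $y$ is constant and using (M2) again, we get $\ta(g_i)\geq\rho$. By Lemma~\ref{ci}, Theorem A applies whenever $\rho>r+k$.

For $m=1$ and large $p$, the same two cases occur for each $y\in\FF_p^r\setminus\{0\}$. In the first case the sum over $x$ vanishes. In the second it is $O(p^{(n+s_d)/2})$ by \cite[Corollary 6.3]{Ng1}. Hence $E^{(r)}_\cI(p,1)=O(p^{-\rho})$.

Since $\sigma(r,k)<\rho$, part (a) follows. For large $p$, the constants and the powers of $m$ are absorbed by $p^{m(\sigma(r,k)-\sigma)}$.

For part (b), Theorem A(i) with $k=1$ shows that $\sum_{m\geq2}p^{mr}|E^{(r)}_\cI(p,m)|$ is finite for every $p$ and is $O(p^{-2})$. The term with $m=1$ is $O(p^{r-\rho})$, and $\rho-r>1$. The terms of the singular series are multiplicative, so the series converges absolutely.
\end{proof}

\section{Some open questions}

\subsection{}
The statement one would most like is that the sums decay with every exponent below $\ta(X)$ over every $p$-adic field. We have proved this for cones over complete intersections of quadrics. In general Theorem A falls short of it, since $\sigma(r,k)<r+k$ for $k\geq1$. We also do not prove the converse implication in \cite[Conjecture 7.2]{Ng1}.

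\subsection{}
Theorem B is sharp, and the loss in Theorem A occurs in the analytic step. Proposition~\ref{amb} allows arbitrary auxiliary polynomials $h_j$ and any order $\gamma\le N$. We have used only the first derivatives of $f$, with $\gamma$ close to $m/2$ or $2m/3$. Can one bound the sum by the volume of a set on which $\ord\cI\geq m-1$ and a relation of order $m-o(m)$ holds, with the $h_j$ taken from a fixed finite list? By the argument of Section 4, this would give every exponent below $r+k$ at every prime.

\end{document}
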